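\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\tiom}{{\tilde{\omega}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{d}_\infty}
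\newcommand{\ch}{{\textsc{h}}}
\newcommand{\sint}{\mathbin{\bullet}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[PPIDEs with measurable data]{Viscosity Solutions of Path-dependent Integro-Differential Equations with Measurable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison principle for viscosity solutions, in the sense of Keller [\textit{Stochastic Process.\ Appl.}\ \textbf{126} (2016), 2665--2718], of semilinear path-dependent integro-differential equations with bounded Borel data. The diffusion may degenerate, the jumps may have infinite activity, and the martingale problem may have several solutions. The nonlinearity need not be continuous or monotone in the gradient and the nonlocal term. We also characterize the subsolutions and give a necessary and sufficient condition for well-posedness. For existence with discontinuous coefficients, the viscosity inequalities are averaged over short time intervals.
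\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the terminal value problem for the equation
\begin{equation}\label{E:PPIDE}
\cL u(t,\om)-f_t(\om,u(t,\om),\partial_\om u(t,\om),\cI u(t,\om))=0
\end{equation}
on $[0,T)\times\mathbb D([0,T],\R^d)$. With $\nabla_xu(t,\om):=u(t,\om+x\one_{[t,T]})-u(t,\om)$ and a truncation function $\chi$, the operators are
\begin{align*}
\cL u&=-\partial_tu-b\cdot\partial_\om u-\frac12\operatorname{tr}(c\,\partial^2_{\om\om}u)-\int_{\R^d}[\nabla_xu-\chi(x)\cdot\partial_\om u]\,K(dx),\\
\cI u&=\int_{\R^d}\nabla_xu\;\eta(x)\,K(dx),
\end{align*}
where $b$, $c$, $K$, and $\eta$ depend on $(t,\om)$.

Viscosity solutions whose test functionals are tangent in mean were introduced by Ekren, Keller, Touzi, and Zhang \cite{EKTZ}. Keller \cite{K} carried this notion over to \eqref{E:PPIDE}. His comparison and well-posedness results (Theorems~3.18 and~3.19 in \cite{K}) require that $(b,c,K)$ be constant, that $c$ be nondegenerate, and that $K$ be finite and vanish near the origin. They also require a terminal condition that is uniformly continuous for the weak $M_1$-topology, and a nonlinearity $f=f_t(\om,y,z,p)$ that is, among other things, H\"older in $t$, smooth in $(y,z)$, Lipschitz in $(y,z,p)$, and nondecreasing in $p$.

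For equations without jumps, Ren, Touzi, and Zhang \cite{RTZ} proved comparison of continuous semisolutions when the diffusion coefficient is Lipschitz and possibly degenerate and $f$ is Lipschitz in $(y,z)$. Cosso et al.\ \cite{CFGRT} treated Hilbert spaces. For fully nonlinear equations with continuous data on continuous paths, see \cite{ETZ,RTZ2,Zhou,Kmv}. In the presence of jumps, Bandini and Keller \cite{BK} studied minimax solutions for piecewise deterministic processes, and Barrasso and Russo \cite{BR} obtained well-posedness for decoupled mild solutions, which are not defined by test functionals.

We show that comparison for \eqref{E:PPIDE} needs no regularity. Our data are bounded and Borel, and the reference measures form an arbitrary strong Markov family of solutions of the martingale problem. The results are the following.

(1) Comparison holds under a one-sided Osgood condition on $f$ in $y$ alone (Theorem~\ref{T:Comp}).

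(2) The definition of viscosity solutions involves a constant $L$. We determine its effect: the $L$-subsolutions are the subsolutions of a backward SDE whose driver is an explicit envelope of $f$ (Theorem~\ref{T:Char}).

(3) Let $f$ be Lipschitz in $y$ and continuous in $(z,p)$. Then every bounded Borel terminal condition admits an $L$-solution if and only if, almost everywhere, $f$ is $L$-Lipschitz in $(z,p)$ and nondecreasing in $p$ (Theorem~\ref{T:WP}).

Statement (1) applies to the semisolutions of \cite{K} as they stand. With discontinuous coefficients, however, the pointwise viscosity inequalities may have no solution (Example~\ref{Ex}). In (2) and (3) we therefore average them over short time intervals. For coefficients that are right-continuous in time, no averaging is needed (Theorem~\ref{T:Point}). In particular, all five additional assumptions in the main theorem of \cite{K} can be removed; see Remark~\ref{R:K2} for the exact statement.

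As in \cite{RTZ}, we show that a subsolution is, up to a drift, a submartingale under a suitable measure, and then use its semimartingale decomposition. In our setting, neither martingale representation nor path regularity is available, so the usual optimal stopping argument does not apply. We use instead the ordering principle of Brezis and Browder \cite{BB}, applied to the expected value of a stopping time as in \cite{Kmv}. Discontinuous coefficients are handled by a Vitali--Carath\'eodory approximation on the optional $\sigma$-field. This imitates the classical theory of Dini derivatives and the Perron integral \cite{Saks}.

Section~2 fixes the setting, and Section~3 contains the definitions and the main results. Existence is proved in Section~4, the characterization in Section~5, and comparison and well-posedness in Section~6. Two appendices collect results on conditioning and approximation.

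\section{Setup}
\subsection{Notation and preliminaries}
We follow \cite{JS} for stochastic calculus. Let $\Omega:=\mathbb D([0,T],\R^d)$, let $X$ be the canonical process, $\F^0$ its raw filtration, and $\F^0_+$ the right limit of $\F^0$. Put $\Lambda:=[0,T)\times\Omega$, $\bar\Lambda:=[0,T]\times\Omega$, and
\[
\dist((t,\om),(t',\om')):=|t-t'|+\norm{\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}}_\infty .
\]
A map $u$ on $\bar\Lambda$ is \emph{non-anticipating} if $u(t,\om)=u(t,\om_{\cdot\wedge t})$. If it is also $\mathcal B([0,T])\otimes\cF^0_T$-measurable, we call it a \emph{Borel functional}. Borel functionals are $\F^0_+$-optional. We write $u_t$ for $u(t,X)$, and $\cT_s$ for the set of $\F^0_+$-stopping times with values in $[s,T]$.

The function $\chi:\R^d\to\R^d$ is bounded, continuous, and equal to the identity near $0$. We fix a countable $\Q$-linear subspace $\cG$ of $C_c^\infty(\R^d)$ that is dense for the $C^2_b$-norm, and we identify $g\in\cG$ with the functional $g(\om_t)$. Times of the form $iT2^{-n}$ are called \emph{dyadic}. For each dyadic $r$, we fix a countable algebra $\mathcal C_r$ that generates $\cF^0_r$.

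\subsection{Standing assumptions}
We make two assumptions throughout.

\begin{assumption}\label{A:data}
The functions $b$, $c$, $\eta$, $f$ and the kernel $K$ are Borel in all variables and non-anticipating. The matrix $c$ is symmetric and nonnegative definite, $\eta\ge0$, $K(\{0\})=0$, and
\[
|b|+|c|+\int_{\R^d}\bigl[(1\wedge|x|^2)+\eta(x)^2\bigr]\,K(dx)\le C_0\quad\text{on }\bar\Lambda .
\]
The function $f$ is bounded on $\bar\Lambda\times O$ for each bounded $O\subset\R\times\R^d\times\R$.
\end{assumption}

\begin{assumption}\label{A:P}
We are given probability measures $\Prob_{s,\om}$, $(s,\om)\in\bar\Lambda$, on $\cF^0_T$ with the following properties.

(i) For each $E\in\cF^0_T$, the map $(s,\om)\mapsto\Prob_{s,\om}(E)$ is a Borel functional.

(ii) Under $\Prob_{s,\om}$, we have $X=\om$ on $[0,s]$ a.s., and $X$ is a semimartingale on $[s,T]$ with differential characteristics $(b,c,K)$ relative to $\chi$.

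(iii) For $\tau\in\cT_s$, the measures $\Prob_{\tau,\tiom}:=\Prob_{\tau(\tiom),\tiom}$, $\tiom\in\Omega$, form a conditional probability distribution of $\Prob_{s,\om}$ given $\cF^0_{\tau+}$.
\end{assumption}

Assumption~\ref{A:P} holds whenever the martingale problems in (ii) are well-posed (Lemma~\ref{L:MP}), as they are in \cite{K}. It does not imply well-posedness. For example, take $d=1$, $c=0$, $K=0$, $b_t(\om)=1\wedge|\om_t|^{1/2}$, and the Dirac measures at the maximal solutions of the resulting ODE. All notions below refer to the given family $(\Prob_{s,\om})$.

\subsection{Canonical setup}\label{S:canon}
Fix $(s,\om)$. Let $\F^{s,\om}$ be the usual augmentation of $\F^0_+$ under $\Prob_{s,\om}$. Its stopping times, optional processes, and predictable processes have $\F^0_+$-versions. When $(s,\om)$ is understood, we write $\cF_t$ for $\cF^{s,\om}_t$, processes are considered on $[s,T]$, and ``a.e.''\ for processes refers to $dt\otimes\Prob_{s,\om}$.

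We often use two consequences of Assumption~\ref{A:P}\,(iii), each valid for $\Prob_{s,\om}$-a.e.\ $\tiom$. A given $\Prob_{s,\om}$-null set is $\Prob_{\tau,\tiom}$-null. A given $\cF^0_{\tau+}$-measurable variable $\zeta$ with values in a Polish space equals $\zeta(\tiom)$, $\Prob_{\tau,\tiom}$-a.s.

For $V=(Z,U)$ and $V'=(Z',U')$ in $\R^d\times L^2(K_t(\om))$, put
\begin{gather*}
(V|V'):=Z^\top cZ'+\int UU'\,dK,\qquad\norm V:=(V|V)^{1/2},\qquad|Z|_c:=(Z^\top cZ)^{1/2},\\
F(y,V):=f\Bigl(y,Z,\int U\eta\,dK\Bigr).
\end{gather*}
Here and below, we suppress $(t,\om)$.

An \emph{integrand} is a pair $V=(Z,U)$ of a predictable process and a predictable random field with $\int_s^T\norm V^2dt<\infty$ a.s. We write $V\in\bL^2(s,\om)$ if this integral has finite mean. Optional processes and fields used as integrands are replaced by predictable ones that agree with them a.e. For Borel functionals, this is done by evaluating at $X_{\cdot\wedge t-}$. Put
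\[
V\sint M:=Z\sint X^c+U\ast(\mu^X-\nu),\qquad\nu(dt,dx):=K_t(dx)\,dt,
\]
where the integrals start at $s$. Then $\langle V\sint M,V'\sint M\rangle=\int_s^\cdot(V|V')\,dt$. By the Kunita--Watanabe decomposition, every locally square-integrable martingale that vanishes at $s$ can be written as $V\sint M+N$. Here $N$ is \emph{orthogonal}, by which we mean that it is a locally square-integrable martingale with $N_s=0$ and $\langle N,V'\sint M\rangle=0$ for all integrands $V'$.

\begin{definition}\label{D:dec}
A process $u$ has the \emph{decomposition} $(\gamma,V,N,A)$ at $(s,\om)$ if
\[
u_t=u_s-\int_s^t\gamma_r\,dr+(V\sint M)_t+N_t+A_t,\qquad t\in[s,T],\quad\Prob_{s,\om}\text{-a.s.},
\]
where $\gamma$ is progressive with $\int_s^T|\gamma|\,dt<\infty$ a.s., $V$ is an integrand, $N$ is orthogonal, and $A$ is predictable and nondecreasing with $A_s=0$. The process $A$ need not be right-continuous.
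\end{definition}

Let $L\ge0$. A \emph{control} is an integrand $\Theta=(H,W)$ with $|H|_c\le L$ and $0\le W\le L\eta$. Let $\Gamma^\Theta$ be the stochastic exponential of $\Theta\sint M$. By Lemma~\ref{L:controls}, $\Prob^\Theta_{s,\om}:=\Gamma^\Theta_T\,\Prob_{s,\om}$ is a probability measure equivalent to $\Prob_{s,\om}$. By Girsanov's theorem (Theorem~III.3.11 in \cite{JS}), for all $V$ and $N$ as above,
\begin{equation}\label{E:Girs}
V\sint M+N-\int_s^\cdot(\Theta|V)\,dt\quad\text{is a $\Prob^\Theta_{s,\om}$-local martingale.}
\end{equation}
Finally, put
\[
G(V):=L|Z|_c+L\int U^+\eta\,dK .
\]
Every control satisfies $(\Theta|V)\le G(V)$. Equality holds for the control $(LZ/|Z|_c,\,L\eta\one_{\{U>0\}})$, whose first component is set to $0$ if $|Z|_c=0$. We call this control \emph{optimal for $V$}. With $C_L:=L(1+C_0)^{1/2}$, we have $\norm\Theta\le C_L$, and $G$ is $C_L$-Lipschitz for $\norm\cdot$.

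\subsection{Path-dependent stochastic analysis}
\begin{definition}\label{D:smooth}
Let $(s,\om)\in\Lambda$ and let $\ch\in\cT_s$ with $\ch>s$, $\Prob_{s,\om}$-a.s. The class $C^{1,2}_b(\llbracket s,\ch\rrbracket)$ consists of the bounded Borel functionals $\varphi$ on $[s,T]\times\Omega$, together with bounded, right-continuous, non-anticipating, $\F^{s,\om}$-adapted processes $\partial_t\varphi$, $\partial_\om\varphi$, $\partial^2_{\om\om}\varphi$, that satisfy the following.

(i) For each $x\in\R^d$, the map $(t,\tiom)\mapsto\varphi(t,\tiom+x\one_{[t,T]})$ is $\dist$-continuous.

(ii) There is a $C$ such that $|\nabla_x\varphi-\chi(x)\cdot\partial_\om\varphi|(t,\tiom)\le C(1\wedge|x|^2)$ for all $(t,\tiom)$ and $K_t(\tiom)$-a.e.\ $x$.

(iii) With $V^\varphi:=(\partial_\om\varphi,\nabla_\cdot\varphi)$, It\^o's formula
$\varphi=\varphi_s-\int_s^\cdot\cL\varphi\,dt+V^\varphi\sint M$
holds on $\llbracket s,\ch\rrbracket$, $\Prob_{s,\om}$-a.s.
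\end{definition}

The \emph{cylindrical} functionals $\alpha_0+\alpha t+g(\tiom_t)$, with $\alpha_0,\alpha\in\R$ and $g\in\cG$, belong to all of these classes, with their usual derivatives. The bounded Borel functional $M^g:=g(X)+\int_0^\cdot\cL g\,dt$ satisfies
\begin{equation}\label{E:Mg}
M^g-M^g_s=V^g\sint M\quad\text{under every }\Prob_{s,\om}.
\end{equation}

\section{Viscosity solutions and main results}
Let $\mathcal U$ be the set of bounded non-anticipating $u:\bar\Lambda\to\R$ that are $\F^{s,\om}$-optional on $[s,T]$ for every $(s,\om)$. Subsolutions will be required to satisfy
\begin{equation}\label{E:usc}
\limsup_n\E_{s,\om}[u_{\tau_n}]\le\E_{s,\om}[u_\tau]\quad\text{for all $(s,\om)$ and all $\tau_n\uparrow\tau$ in $\cT_s$.}
\end{equation}
For $u\in\mathcal U$ and $(s,\om)\in\Lambda$, let $\underline{\mathcal A}^Lu(s,\om)$ be the set of all $\varphi$ such that $\varphi(s,\om)=u(s,\om)$ and, for some $\ch$ as in Definition~\ref{D:smooth}, $\varphi\in C_b^{1,2}(\llbracket s,\ch\rrbracket)$ and
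\[
\E^\Theta_{s,\om}[(\varphi-u)_{\tau\wedge\ch}]\ge0\quad\text{for all $\tau\in\cT_s$ and all controls $\Theta$.}
\]
The \emph{residual} of $\varphi$ is the bounded process $R^\varphi:=\cL\varphi-f(u,\partial_\om\varphi,\cI\varphi)$.

\begin{definition}\label{D:visc}
Let $u\in\mathcal U$ and $L\ge 0$.

(i) We call $u$ a \emph{viscosity $L$-subsolution} of \eqref{E:PPIDE} if \eqref{E:usc} holds and, for all $(s,\om)\in\Lambda$ and $\varphi\in\underline{\mathcal A}^Lu(s,\om)$,
\begin{equation}\label{E:point}
R^\varphi(s,\om)\le0 .
\end{equation}

(ii) We call $u$ an \emph{averaged viscosity $L$-subsolution} if the same is true with \eqref{E:point} replaced by
\begin{equation}\label{E:aver}
\liminf_{h\downarrow0}\frac1h\,\E_{s,\om}\int_s^{s+h}R^\varphi_t\,dt\le0 .
\end{equation}

(iii) In either sense, $u$ is an \emph{$L$-supersolution} if $-u$ is an $L$-subsolution for the nonlinearity $-f_t(\om,-y,-z,-p)$, and an \emph{$L$-solution} if it is both an $L$-subsolution and an $L$-supersolution. We omit $L$ if the property holds for some $L$.
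\end{definition}

These properties are preserved when $L$ increases.

\begin{remark}\label{R:K1}
Part (i) is Definition~3.4 of \cite{K}, and (iii) is equivalent to the definition of supersolutions there, up to the following points.

The semisolutions in \cite{K} are right-continuous and quasi-left-continuous, so they lie in $\mathcal U$ and satisfy \eqref{E:usc} with both signs. The controls in \cite{K} are bounded in a maximum norm, which changes $L$ by a factor of at most $\sqrt d$. The times $\ch$ in \cite{K} are hitting times, which makes no difference by Lemma~\ref{L:hit}.

We do not ask the derivatives of $\varphi$ to be $\dist$-continuous, but we state the measurability of $\varphi$ explicitly and add Definition~\ref{D:smooth}\,(ii). That condition is automatic if $K$ vanishes near $0$, as in Theorem~3.19 of \cite{K}. In general, it ensures that $\cL\varphi$ and $\cI\varphi$ are defined. Our proof of comparison uses only cylindrical test functionals, so it covers all semisolutions of \cite{K}.
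\end{remark}

For existence, we need conditions on $f$. Put $J_t(\om):=\R$ if $\int\eta^2\,dK>0$ at $(t,\om)$, and $J_t(\om):=\{0\}$ otherwise. This is the range of $U\mapsto\int U\eta\,dK$.

\begin{assumption}\label{A:Lip}
The function $f$ is $L_0$-Lipschitz in $y$ for some $L_0>0$.
\end{assumption}

\begin{definition}
We say that $f$ satisfies $(S_L)$ if, for every $(s,\om)$, the following holds $dt\otimes\Prob_{s,\om}$-a.e.\ on $[s,T]\times\Omega$: for all $y$, $z$, $z'$ and all $p,p'\in J$,
\begin{equation}\label{E:S}
f(y,z,p)-f(y,z',p')\le L|z-z'|_c+L(p-p')^+ .
\end{equation}
The \emph{lower $L$-envelope} of $f$ is
\[
\underline f^L(y,z,p):=\inf\bigl\{f(y,z',p')+L|z-z'|_c+L(p-p')^+:z'\in\R^d,\ p'\in J\bigr\}.
\]
\end{definition}

We have $(\int U\eta\,dK)^+\le\int U^+\eta\,dK$, with equality if $U$ is a multiple of $\eta$. Hence, at each $(t,\om)$, condition \eqref{E:S} is equivalent to
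\begin{equation}\label{E:SF}
F(y,V)-F(y,V')\le G(V-V')\quad\text{for all }y,V,V',
\end{equation}
and, for $V=(Z,U)$,
\begin{equation}\label{E:env}
\underline f^L\Bigl(y,Z,\int U\eta\,dK\Bigr)=\inf_{V'}\,[F(y,V')+G(V-V')].
\end{equation}

\begin{theorem}[Existence]\label{T:Ex}
Let Assumption~\ref{A:Lip} and $(S_L)$ hold, and let $\xi:\Omega\to\R$ be bounded and Borel. There is a bounded Borel functional $u^0$ with $u^0_T=\xi$ that has, at every $(s,\om)$, a decomposition of the form $(F(u^0,V),V,N,0)$. It is an averaged viscosity $L$-solution of \eqref{E:PPIDE}.
\end{theorem}

In other words, $u^0$ solves the backward SDE with data $(\xi,f)$ under all $\Prob_{s,\om}$ at once.

\begin{theorem}[Characterization]\label{T:Char}
Let $f$ be continuous in $(z,p)$. For $u\in\mathcal U$ and $L\ge0$, the following are equivalent.

\textup{(a)} $u$ is an averaged viscosity $L$-subsolution of \eqref{E:PPIDE}.

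\textup{(b)} At every $(s,\om)$, $u$ has a decomposition $(\gamma,(Z,U),N,A)$ with
\[
\gamma=\underline f^L\Bigl(u,Z,\int U\eta\,dK\Bigr)\quad\text{a.e.}
\]
Every viscosity $L$-subsolution has these properties.
\end{theorem}

\begin{assumption}\label{A:Osg}
There is a continuous nondecreasing $\psi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, with $\int_0^1dr/\psi(r)=\infty$, such that
\[
f_t(\om,y,z,p)-f_t(\om,y',z,p)\le\psi(y-y')\quad\text{whenever }y>y'.
\]
\end{assumption}

\begin{theorem}[Comparison]\label{T:Comp}
Let Assumption~\ref{A:Osg} hold. Let $u^1$ be a subsolution and $u^2$ a supersolution of \eqref{E:PPIDE}, each in the viscosity sense or in the averaged viscosity sense. If $u^1_T\le u^2_T$, then $u^1\le u^2$ on $\bar\Lambda$.
\end{theorem}

\begin{theorem}[Well-posedness I]\label{T:WP}
Let Assumption~\ref{A:Lip} hold, let $f$ be continuous in $(z,p)$, and let $L\ge0$. The following are equivalent.

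\textup{(a)} For every bounded Borel $\xi$, equation \eqref{E:PPIDE} has an averaged viscosity $L$-solution with terminal value $\xi$.

\textup{(b)} $f$ satisfies $(S_L)$.

\noindent In this case, $u^0$ is the only averaged viscosity solution with terminal value $\xi$. If \textup{(a)} holds only with $L$ depending on $\xi$, then $f$ is still nondecreasing in $p\in J$, a.e.\ for every $(s,\om)$.
\end{theorem}

For the pointwise notion, we use the following two assumptions. The first one involves no continuity in $\om$.

\begin{assumption}\label{A:rc}
There are a $\sigma$-finite measure $\pi$ on $\R^d$ and a non-anticipating Borel field $\delta$ such that $K_t(\om)$ is the image of $\pi$ under $\delta_t(\om,\cdot)$, restricted to $\R^d\setminus\{0\}$. With $\tilde\eta(e):=\eta(\delta(e))\one_{\{\delta(e)\ne0\}}$, we have $|\delta(e)|+\tilde\eta(e)\le\bar\delta(e)$ for a bounded deterministic $\bar\delta\in L^2(\pi)$. The functions $b$, $c$, $\delta$, $\tilde\eta$, and $f$ are right-continuous in $t$. Inequality \eqref{E:S} holds on all of $\bar\Lambda$ and for all $p,p'\in\R$.
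\end{assumption}

\begin{assumption}\label{A:cont}
We have $\chi(\delta)=\delta$, and $c=\sigma\sigma^\top$ for a Borel functional $\sigma$ with values in $\R^{d\times d}$. For some $C$, the coefficients $b$, $\sigma$, and $\delta(e)$ are Lipschitz in $\om$ under $\norm\cdot_\infty$ with constants $C$, $C$, and $C\bar\delta(e)$. The functions $\xi$, $f$, and $\tilde\eta$ are continuous in $\om$ under $\norm\cdot_\infty$.
\end{assumption}

\begin{theorem}[Well-posedness II]\label{T:Point}
Let Assumptions~\ref{A:Lip} and~\ref{A:rc} hold, and let $\xi$ be bounded and Borel. Then $u^0$ is the unique viscosity solution of \eqref{E:PPIDE} with terminal value $\xi$. If Assumption~\ref{A:cont} holds as well, then $u^0$ is $\dist$-continuous, and it is quasi-left-continuous under every $\Prob_{s,\om}$.
\end{theorem}

\begin{remark}\label{R:K2}
Suppose that $\eta$ is continuous in $x$ or that $K$ is constant. Then the standing Assumptions~2.3, 2.4, and~2.6 of \cite{K} imply all hypotheses of Theorem~\ref{T:Point}. So, with test functionals as in Remark~\ref{R:K1}, Theorem~3.19 of \cite{K} holds in its original class of solutions without Assumptions~3.11, 3.13, 3.14, 3.15, and~3.17 of that paper. For Theorem~3.18 of \cite{K}, the proviso on $\eta$ and $K$ is not needed.
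\end{remark}

\begin{example}\label{Ex}
Let $b=0$, $c=0$, $K=0$, and $\xi=0$.

(i) If $f=0$, then $u=\one_{[0,T/2)}(t)$ satisfies \eqref{E:point} for all test functionals. So comparison fails without \eqref{E:usc}.

(ii) Let $f=\psi(y^+)$, where $\psi$ is as in Assumption~\ref{A:Osg} except that the integral converges. The ODE $y'=-\psi(y^+)$, $y(T)=0$, has a nonzero bounded solution. Both it and $0$ are viscosity solutions. So the Osgood condition is sharp.

(iii) Let $f=\one_{\{T/2\}}(t)$. Then $u^0=0$, and by Theorem~\ref{T:Comp} this is the only candidate for a viscosity solution. It violates the pointwise supersolution inequality at $t=T/2$ with $\varphi=0$. So Theorem~\ref{T:Ex} fails without averaging.
\end{example}

\section{Existence}
\begin{proposition}\label{P:ver}
Let $u\in\mathcal U$. Suppose that, at every $(s,\om)$, it has a decomposition $(\gamma,V,N,A)$ with $\gamma\le\inf_{V'}[F(u,V')+G(V-V')]$ a.e. Then $u$ is an averaged viscosity $L$-subsolution.
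\end{proposition}

\begin{proof}
Fix $(s,\om)\in\Lambda$ and drop it from the notation. Choose $\varsigma_j\in\cT_s$ with $\Prob(\varsigma_j<T)\to0$ such that $\int_s^{\varsigma_j}|\gamma|\,dt$ is bounded and $V\sint M+N$ stopped at $\varsigma_j$ is a martingale. If $\tau_n\uparrow\tau$, then
\[
\E[u_{\tau_n}]\le\E[u_\tau]+\E\int_{\tau_n\wedge\varsigma_j}^{\tau\wedge\varsigma_j}|\gamma|\,dt+4\norm u_\infty\Prob(\varsigma_j<T).
\]
Letting $n\to\infty$ and then $j\to\infty$ gives \eqref{E:usc}.

Let $\varphi\in\underline{\mathcal A}^Lu(s,\om)$ with time $\ch$, and let $\Theta$ be optimal for $V-V^\varphi$. By \eqref{E:Girs}, on $\llbracket s,\ch\rrbracket$ the process $\varphi-u$ is the sum of a $\Prob^\Theta$-local martingale and
\[
\int_s^\cdot[-\cL\varphi+\gamma-G(V-V^\varphi)]\,dt-A\le-\int_s^\cdot R^\varphi\,dt .
\]
Localization and the definition of $\underline{\mathcal A}^L$ yield $\E^\Theta\int_s^{(s+h)\wedge\ch}R^\varphi\,dt\le0$. This quantity differs from $\E\int_s^{s+h}R^\varphi\,dt$ by at most
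\[
h\norm{R^\varphi}_\infty\bigl(\E|\Gamma^\Theta_{s+h}-1|+\Prob(\ch<s+h)\bigr)=o(h).
\]
Thus \eqref{E:aver} holds.
\end{proof}

The next proof runs the Picard iteration on Borel functionals, an idea used in \cite{BR}.

\begin{proof}[Proof of Theorem~\ref{T:Ex}]
\textit{Step 1.} Let $\mathcal B$ be the set of Borel functionals $\gamma$ with $\E_{s,\om}\int_s^T\gamma^2dt<\infty$ for all $(s,\om)$. For $\gamma\in\mathcal B$, define the Borel functional
\[
u^\gamma(s,\om):=\E_{s,\om}\Bigl[\xi+\int_s^T\gamma\,dt\Bigr].
\]
Fix $(s,\om)$. By Assumption~\ref{A:P}\,(iii) and the optional section theorem, $u^\gamma+\int_s^\cdot\gamma\,dt$ is indistinguishable from a c\`adl\`ag square-integrable martingale. So $u^\gamma$ has a decomposition $(\gamma,V,N,0)$ with $V\in\bL^2(s,\om)$.

We construct $\Phi\gamma\in\mathcal B$, independent of $(s,\om)$, with $\Phi\gamma=F(u^\gamma,V)$ a.e. For $g\in\cG$, define the Borel functional
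\[
q^g(t,\tiom):=\limsup_n\,n\,\E_{t,\tiom}\Bigl[\Bigl(\xi+\int_t^T\gamma\,dr\Bigr)\bigl(M^g_{(t+1/n)\wedge T}-M^g_t\bigr)\Bigr].
\]
For fixed $t\in[s,T)$ and large $n$, by \eqref{E:Mg}, the expectation on the right is a version of $\E_{s,\om}[\int_t^{t+1/n}(V|V^g)\,dr\,|\,\cF_t]$. The Hardy--Littlewood maximal function of $r\mapsto(V|V^g)_r$ lies in $L^2(dt\otimes\Prob_{s,\om})$. Lebesgue's differentiation theorem and conditional dominated convergence therefore give $q^g=(V|V^g)$ a.e. By Lemma~\ref{L:dense}\,(i),
\[
e^g:=\sup\bigl\{q^{g'}-(V^g|V^{g'}):g'\in\cG,\ \norm{V^{g'}}\le1\bigr\}=\norm{V-V^g}\quad\text{a.e.}
\]
Put $\Phi\gamma:=\inf_{g\in\cG}[F(u^\gamma,V^g)+C_Le^g]$ where this is defined and finite, and $\Phi\gamma:=0$ elsewhere. By \eqref{E:SF}, $F$ is a.e.\ $C_L$-Lipschitz in $V$. Hence $\Phi\gamma=F(u^\gamma,V)$ a.e., and $\Phi\gamma\in\mathcal B$.

\textit{Step 2.} Let $\beta\ge2$, and let $\Delta$ denote the difference of the objects associated with two elements of $\mathcal B$. It\^o's formula for $e^{\beta t}|\Delta u|^2$ gives
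\[
\E_{s,\om}\int_s^Te^{\beta t}\bigl(|\Delta u|^2+\norm{\Delta V}^2\bigr)\,dt\le\frac2\beta\,\E_{s,\om}\int_s^Te^{\beta t}|\Delta\gamma|^2\,dt .
\]
For large $\beta$, the map $\Phi$ is thus a contraction for each of these seminorms. So the iterates $\Phi^n0$ converge geometrically in $L^2(dt\otimes\Prob_{s,\om})$, and hence a.e., for every $(s,\om)$. Let $\gamma$ be their pointwise limit where it exists in $\R$, and $0$ elsewhere. Then $\gamma\in\mathcal B$ and $\Phi\gamma=\gamma$ a.e. The functional $u^0:=u^\gamma$ has the asserted decomposition, and $u^0_T=\xi$.

\textit{Step 3.} Write $F(u^0,0)=F(0,0)+\lambda u^0$ with $|\lambda|\le L_0$. By \eqref{E:SF},
\[
-G(-V)\le\gamma-F(0,0)-\lambda u^0\le G(V)\quad\text{a.e.}
\]
Apply It\^o's formula to $\exp(\int_s^\cdot\lambda\,dt)\,u^0$ and take expectations under $\Prob^\Theta_{s,\om}$, with $\Theta$ optimal for $V$ and then for $-V$. The local martingales that arise are martingales, since their suprema and $\Gamma_T^\Theta$ lie in $L^2(\Prob_{s,\om})$. We obtain
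\[
|u^0(s,\om)|\le e^{L_0T}\bigl(\norm\xi_\infty+T\norm{F(0,0)}_\infty\bigr).
\]
So $u^0\in\mathcal U$. By \eqref{E:SF}, Proposition~\ref{P:ver} applies to $u^0$, and also to $-u^0$ with the nonlinearity of Definition~\ref{D:visc}\,(iii).
\end{proof}

\begin{proposition}\label{P:rc}
Under Assumptions~\ref{A:Lip} and~\ref{A:rc}, $u^0$ is a viscosity $L$-solution.
\end{proposition}

\begin{proof}
It suffices to show that, for each test functional $\varphi$ at $(s,\om)$, the residual is $\Prob_{s,\om}$-a.s.\ right-continuous at $s$. Then \eqref{E:point} and \eqref{E:aver} are equivalent.

Fix $\tiom$ and $e$, and put $x_t:=\delta_t(\tiom,e)$. As $t\downarrow s$, the point $(t,\tiom+(x_t-x_s)\one_{[t,T]})$ tends to $(s,\tiom)$ under $\dist$. Definition~\ref{D:smooth}\,(i), with $x=x_s$ and $x=0$, gives $\nabla_{x_t}\varphi(t,\tiom)\to\nabla_{x_s}\varphi(s,\tiom)$. By Definition~\ref{D:smooth}\,(ii), the integrands in $\cL\varphi$ and $\cI\varphi$, written with respect to $\pi$, are dominated by $C\bar\delta^2$. So $\cL\varphi$ and $\cI\varphi$ are right-continuous at $s$. Finally, $u^0$ is a.s.\ right-continuous, and $f$ is right-continuous in $t$ and uniformly Lipschitz in $(y,z,p)$.
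\end{proof}

\begin{proposition}\label{P:cont}
Under Assumptions~\ref{A:Lip}, \ref{A:rc}, and~\ref{A:cont}, $u^0$ is $\dist$-continuous, and it is quasi-left-continuous under every $\Prob_{s,\om}$.
\end{proposition}

\begin{proof}
Let $(s_n,\om^n)\to(s_0,\om^0)$. Take a Brownian motion $\mathsf w$ and a compensated Poisson measure $\tilde{\mathsf p}$ with intensity $dt\otimes\pi$. For $n\ge0$, let $X^n$ equal $\om^n$ on $[0,s_n]$ and solve
\[
dX^n=b^n\,dt+\sigma^n\,d\mathsf w+\int\delta^n(e)\,\tilde{\mathsf p}(dt,de)\quad\text{on }[s_n,T].
\]
A superscript $n$ on a coefficient means evaluation at $X^n$. These Lipschitz equations and the associated martingale problems are well-posed (Chapter~XIV of \cite{J}). So $X^n$ has law $\Prob_{s_n,\om^n}$, and orthogonal martingales vanish (Theorem~III.4.29 in \cite{JS}). In particular, $u^0$ a.s.\ jumps only when $X$ does, and is quasi-left-continuous. The inequalities of Doob and Gronwall give $\E\norm{X^n-X^0}_\infty^2\to0$.

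Let $Y^n$ and $(Z^n,U^n)$ be $u^0$ and its integrand at $(s_n,\om^n)$, composed with $X^n$. Extend them to $[0,s_n)$ by $u^0(s_n,\om^n)$ and $0$. Put
\[
\tilde Z^n:=(\sigma^n)^\top Z^n,\qquad\tilde U^n:=U^n(\delta^n)\one_{\{\delta^n\ne0\}},\qquad p^n:=\int\tilde U^n\tilde\eta^n\,d\pi,
\]
and $\gamma^n:=\one_{(s_n,T]}f^n(Y^n,Z^n,p^n)$. Then $Y^n_T=\xi(X^n)$ and
\[
dY^n=-\gamma^n\,dt+\tilde Z^n\cdot d\mathsf w+\int\tilde U^n(e)\,\tilde{\mathsf p}(dt,de).
\]
For $\ell>0$, put $\hat Z:=Z^0\one_{\{|Z^0|\le\ell\}}$. Assumption~\ref{A:Lip}, \eqref{E:S}, and the boundedness of $u^0$ yield
\[
|\gamma^n-\gamma^0|\le C\bigl(|Y^n-Y^0|+|\tilde Z^n-\tilde Z^0|+\norm{\tilde U^n-\tilde U^0}_{L^2(\pi)}+r^{n,\ell}\bigr),
\]
where $C$ does not depend on $n$ and $\ell$, and
\begin{align*}
r^{n,\ell}&:=|\tilde Z^0|\one_{\{|Z^0|>\ell\}}+\one_{[s_n\wedge s_0,s_n\vee s_0]}+\ell|\sigma^n-\sigma^0|\\
&\qquad+\norm{\tilde U^0}_{L^2(\pi)}\norm{\tilde\eta^n-\tilde\eta^0}_{L^2(\pi)}+|f^n-f^0|(Y^0,\hat Z,p^0).
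\end{align*}
It\^o's formula for $e^{\beta t}|Y^n-Y^0|^2$ with large $\beta$ gives
\[
|Y^n_0-Y^0_0|^2\le C\,\E\Bigl[|\xi(X^n)-\xi(X^0)|^2+\int_0^T|r^{n,\ell}|^2dt\Bigr].
\]
By dominated convergence, the right-hand side tends to $0$ as $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Characterization}
To treat both notions together, we call $u\in\mathcal U$ a \emph{weak $L$-subsolution} if it satisfies \eqref{E:usc} and if, for every $(s,\om)\in\Lambda$ and every cylindrical $\varphi\in\underline{\mathcal A}^Lu(s,\om)$, at least one of \eqref{E:point} and \eqref{E:aver} holds.

\subsection{The submartingale property}
A bounded optional process $w$ is a \emph{strong submartingale} if $w_\tau\le\E[w_\theta|\cF_\tau]$ for all stopping times $\tau\le\theta$. It is enough to have $\E[w_\tau]\le\E[w_\theta]$ for all such pairs, because $\tau$ can be replaced by $\tau\one_E+\theta\one_{E^c}$ with $E\in\cF_\tau$.

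\begin{proposition}\label{P:sub}
Let $u$ be a weak $L$-subsolution, $(s,\om)\in\Lambda$, and $g\in\cG$. There is a control $\Theta$ such that
\[
w^g:=u-V^g\sint M+\int_s^\cdot F(u,V^g)\,dt
\]
is a strong $\Prob^\Theta_{s,\om}$-submartingale.
\end{proposition}

Throughout this subsection, we fix $u$, $(s,\om)$, and $g$, and write $\Prob:=\Prob_{s,\om}$. Choose a bounded $\F^0_+$-optional $u'$ that equals $u$ on $[s,T]$ outside a $\Prob$-null set $\Omega_0\in\cF^0_T$. On $[s,T)\times\Omega$, define
\[
a:=\cL g-F(u',V^g),\qquad a^\flat(t,\tiom):=\liminf_{h\downarrow0}\frac1h\,\E_{t,\tiom}\int_t^{t+h}a_r\,dr,\qquad a^*:=a\wedge a^\flat .
\]
Since $a^\flat$ is a bounded Borel functional, $a^*$ is bounded and $\F^0_+$-optional.

We claim that $a^*=a$ a.e. By the theorems of Lebesgue and Fubini, for a.e.\ $t$ we have $h^{-1}\int_t^{t+h}a\,dr\to a_t$, $\Prob$-a.s. For such $t$ and $\Prob$-a.e.\ $\tiom$, this convergence also holds $\Prob_{t,\tiom}$-a.s., with limit $a_t(\tiom)$. Bounded convergence proves the claim.

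Fix $\eps>0$. Lemma~\ref{L:VC}, applied to $a^*$, provides c\`adl\`ag $\F^0_+$-adapted processes $k^n\downarrow k$ with
\begin{equation}\label{E:k}
k<a^*\ \text{on }[s,T)\times\Omega,\qquad|k|\le\norm a_\infty+2,\qquad\E\int_s^T|a-k|\,dt\le\eps .
\end{equation}
Put $w:=u'-g(X)-\int_s^\cdot k\,dt$. By \eqref{E:Mg},
\begin{equation}\label{E:ww}
w=w^g-g(X_s)+\int_s^\cdot(a-k)\,dt,\quad\Prob\text{-a.s.}
\end{equation}

For $\tau,\tau'\in\cT_s$, write $\tau\preceq\tau'$ if $\tau\le\tau'$ and $w_\tau\le\E^\Theta[w_{\tau'}|\cF_\tau]$ for some control $\Theta$. By Bayes' rule, this conditional expectation depends only on the values of $\Theta$ on $\rrbracket\tau,\tau'\rrbracket$. Since controls can be concatenated, $\preceq$ is transitive.

\begin{lemma}[Extension]\label{L:ext}
Let $\tau\le\theta$ in $\cT_s$ with $\Prob(\tau<\theta)>0$. There is a $\tau'\in\cT_s$ with $\tau\preceq\tau'\le\theta$ and $\Prob(\tau<\tau')>0$.
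\end{lemma}

\begin{proof}
\textit{Step 1.} We claim that, for $\Prob$-a.e.\ $\tiom\in\{\tau<\theta\}$, with $t:=\tau(\tiom)$, there are a control $\Theta$ at $(t,\tiom)$ and a $\rho\in\cT_t$ with $\rho\le\theta$, $\Prob_{t,\tiom}$-a.s., such that
\begin{equation}\label{E:gain}
\E^\Theta_{t,\tiom}[w_\rho]>w_t(\tiom).
\end{equation}
We may assume that $\tiom\notin\Omega_0$, that $\Prob_{t,\tiom}(\Omega_0)=0$, and that, $\Prob_{t,\tiom}$-a.s., we have $\theta>\tau=t$, $w_t=w_t(\tiom)$, and $k^n_t=k^n_t(\tiom)$ for all $n$. By \eqref{E:k}, there are $n$ and $\alpha$ with $k^n_t(\tiom)<\alpha<a^*_t(\tiom)$. Put
\begin{align*}
\ch&:=(\theta\vee t)\wedge\inf\{r\ge t:k^n_r>\alpha\},\\
\varphi_r&:=u(t,\tiom)+\alpha(r-t)+g(X_r)-g(\tiom_t).
\end{align*}
Since $k^n$ is right-continuous, $\ch\in\cT_t$ and $\ch>t$, $\Prob_{t,\tiom}$-a.s. Outside $\Omega_0$, we have $R^\varphi=a-\alpha$. As $\alpha<a^*_t(\tiom)$, both \eqref{E:point} and \eqref{E:aver} fail at $(t,\tiom)$. Hence $\varphi\notin\underline{\mathcal A}^Lu(t,\tiom)$, and there are $\Theta$ and $\rho\le\ch$ in $\cT_t$ with $\E^\Theta_{t,\tiom}[(u-\varphi)_\rho]>0$. Since $k\le k^n\le\alpha$ on $\llbracket t,\ch\llbracket$,
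\[
w_\rho-w_t=(u-\varphi)_\rho+\int_t^\rho(\alpha-k)\,dr\ge(u-\varphi)_\rho,\quad\Prob_{t,\tiom}\text{-a.s.}
\]
This proves \eqref{E:gain}.

\textit{Step 2.} We now choose $\Theta$ and $\rho$ measurably. Let $(\Theta^j)_{j\in\N}$ and $(\rho^\kappa)_{\kappa\in\N^\N}$ be the families from Lemmas~\ref{L:controls}\,(ii) and~\ref{L:code}. Let $\Gamma^j\ge0$ be an $\F^0_+$-optional version of the density process, under $\Prob$, of the control $\one_{\rrbracket\tau,T\rrbracket}\Theta^j$. Apply Lemma~\ref{L:transfer} to the integrand $\Gamma^j_-\Theta^j$. It shows that, for $\Prob$-a.e.\ $\tiom$, we have $\Gamma^j=1+(\Gamma^j_-\Theta^j)\sint M$ under $\Prob_{\tau,\tiom}$. So $\Gamma^j$ is also the density process of $\Theta^j$ under $\Prob_{\tau,\tiom}$.

Let $\Sigma_j$ be the set of all $(\tiom,\kappa)$ such that $\tau(\tiom)<\theta(\tiom)$, $\E_{\tau,\tiom}[\Gamma^j_T]=1$, and
\[
\E_{\tau,\tiom}\bigl[\Gamma^j_T\,w_{(\rho^\kappa\vee\tau)\wedge\theta}\bigr]>w_\tau(\tiom).
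\]
This set belongs to $\cF^0_{\tau+}\otimes\mathcal B(\N^\N)$. The inequality \eqref{E:gain} is strict and $w$ is bounded. So we may take $\Theta=\Theta^j$ in \eqref{E:gain} for some $j$, and $\rho=\rho^\kappa$ a.s.\ for some $\kappa$. Thus the projections of the sets $\Sigma_j$ to $\Omega$ cover almost all of $\{\tau<\theta\}$.

Fix a $j$ for which the projection has positive probability. By the measurable section theorem (III.44--45 in \cite{DMA}), there are $E\in\cF^0_{\tau+}$ with $\Prob(E)>0$ and an $\cF^0_{\tau+}$-measurable map $\hat\kappa:\Omega\to\N^\N$ such that $(\tiom,\hat\kappa(\tiom))\in\Sigma_j$ for $\tiom\in E$. Put $\tau':=(\rho^{\hat\kappa}\vee\tau)\wedge\theta$ on $E$ and $\tau':=\tau$ on $E^c$. By Lemma~\ref{L:code}, $\tau'\in\cT_s$. For a.e.\ $\tiom$, the variables $\hat\kappa$ and $\one_E$ are $\Prob_{\tau,\tiom}$-a.s.\ equal to their values at $\tiom$. Therefore
\[
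\E[\Gamma^j_Tw_{\tau'}|\cF_\tau]>w_\tau\ \text{a.s.\ on }E,\qquad\E[\Gamma^j_Tw_{\tau'}|\cF_\tau]=w_\tau\ \text{a.s.\ on }E^c .
\]
Since $\Gamma^j_\tau=1$, this means that $\tau\preceq\tau'$. The strict inequality excludes $\tau'=\tau$ a.s.
\end{proof}

\begin{lemma}[Exhaustion]\label{L:exh}
If $\tau\le\theta$ in $\cT_s$, then $\tau\preceq\theta$.
\end{lemma}

\begin{proof}
Put $\tau_0:=\tau$. Choose inductively $\tau_{n+1}$ with $\tau_n\preceq\tau_{n+1}\le\theta$ and
\begin{equation}\label{E:greedy}
\E[\tau_{n+1}]\ge\sup\{\E[\tau']:\tau_n\preceq\tau'\le\theta\}-2^{-n}.
\end{equation}
Let $\tau_\infty:=\lim_n\tau_n$. We first show that $\tau_m\preceq\tau_\infty$ for each $m$.

The process $w-u$ is the sum of a martingale and a process that is uniformly Lipschitz in time. So $w$ has property \eqref{E:usc} under $\Prob$. It follows that
\begin{equation}\label{E:zeta}
\limsup_n\E[\zeta w_{\tau_n}]\le\E[\zeta w_{\tau_\infty}]\quad\text{for all $l$ and all $0\le\zeta\in L^1(\cF_{\tau_l})$.}
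\end{equation}
Indeed, for $\zeta=\one_E$, use the stopping times $\tau_n\one_E+T\one_{E^c}$, $n\ge l$. The general case follows by approximation with nonnegative simple functions.

Concatenating the controls of all steps, we obtain a control $\Theta$ for which $(w_{\tau_n})_n$ is a $\Prob^\Theta$-submartingale. Write $\Gamma:=\Gamma^\Theta$. For $E\in\cF_{\tau_m}$ and $n\ge l\ge m$,
\[
\E^\Theta[\one_Ew_{\tau_m}]\le\E[\one_E\Gamma_{\tau_\infty}w_{\tau_n}]\le\E[\one_E\Gamma_{\tau_l}w_{\tau_n}]+\norm w_\infty\E|\Gamma_{\tau_\infty}-\Gamma_{\tau_l}|.
\]
As $\langle\Gamma\rangle$ is continuous and integrable, $\Gamma_{\tau_l}\to\Gamma_{\tau_\infty}$ in $L^2$. Let $n\to\infty$, using \eqref{E:zeta}, and then $l\to\infty$. We obtain $\E^\Theta[\one_Ew_{\tau_m}]\le\E^\Theta[\one_Ew_{\tau_\infty}]$, that is, $\tau_m\preceq\tau_\infty$.

If $\tau_\infty\preceq\tau'\le\theta$, then $\tau_n\preceq\tau'$ for all $n$, and \eqref{E:greedy} gives $\E[\tau']\le\E[\tau_\infty]$. By Lemma~\ref{L:ext}, this forces $\tau_\infty=\theta$ a.s.
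\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sub}]
The set $\mathcal D$ of all densities $\Gamma^\Theta_T$ is weakly compact in $L^2(\Prob)$ by Lemma~\ref{L:controls}\,(iii). For $\tau\le\theta$ in $\cT_s$ and $\eps'>0$, the set
\[
\{\zeta\in\mathcal D:\E[\zeta(w^g_\theta-w^g_\tau)]\ge-\eps'\}
\]
is weakly closed. It suffices to show that any finitely many of these sets intersect.

Let $\tau_0\le\dots\le\tau_n$ be the pointwise increasing rearrangement of the finitely many stopping times involved. These are stopping times. By Lemma~\ref{L:exh} and concatenation, $(w_{\tau_i})_i$ is a $\Prob^\Theta$-submartingale for some control $\Theta$. For each of the given pairs $\tau\le\theta$,
\[
w_\theta-w_\tau=\sum_{i=1}^n\one_{\{\tau\le\tau_{i-1}<\theta\}}(w_{\tau_i}-w_{\tau_{i-1}}),
\]
and the $i$-th indicator is $\cF_{\tau_{i-1}}$-measurable. Hence $\E^\Theta[w_\theta-w_\tau]\ge0$. By \eqref{E:k}, \eqref{E:ww}, Lemma~\ref{L:controls}\,(i), and the Cauchy--Schwarz inequality, $\E^\Theta[w^g_\theta-w^g_\tau]\ge-C\sqrt\eps$, where $C$ does not depend on $\eps$. As $\eps>0$ was arbitrary, the proof is complete.
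\end{proof}

\subsection{Decomposition of subsolutions}
We use Mertens' theorem (Theorem~20 in Appendix~1 of \cite{DMB}). It states that, under the usual conditions, a bounded strong submartingale can be written as $w=w_s+S+A$, where $S$ is a c\`adl\`ag martingale, $A$ is predictable and nondecreasing, and $S_s=A_s=0$. The jumps of $S$ are bounded, because $A-A_-$ is the predictable projection of $w-w_-$.

\begin{proposition}\label{P:dec}
A weak $L$-subsolution $u$ has, at every $(s,\om)$, a decomposition $(\gamma,V,N,A)$ with
\[
\gamma=\inf_{g\in\cG}\gamma^g\quad\text{a.e.},\qquad\text{where }\gamma^g:=F(u,V^g)+G(V-V^g).
\]
\end{proposition}

\begin{proof}
For $g\in\cG$, let $\Theta^g$ be the control from Proposition~\ref{P:sub}, and let $w^g=w^g_s+S^g+A^g$ be the Mertens decomposition under $\Prob^{\Theta^g}_{s,\om}$. Under the equivalent measure $\Prob_{s,\om}$, the process $S^g$ is a semimartingale with bounded jumps. So it is special, and its local martingale part has bounded jumps and can be written as $\tilde V^g\sint M+N^g$. By \eqref{E:Girs},
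\begin{equation}\label{E:wg}
w^g=w^g_s+\tilde V^g\sint M+N^g-\int_s^\cdot(\Theta^g|\tilde V^g)\,dt+A^g .
\end{equation}
For $g=0$, this shows that $u=u_s+V\sint M+N+B$, where $V:=\tilde V^0$, $N:=N^0$, and $B$ is predictable and of finite variation.

Insert this representation of $u$ into the definition of $w^g$ and compare with \eqref{E:wg}. A predictable local martingale of finite variation is constant. Hence $\norm{\tilde V^g-(V-V^g)}=0$ a.e., and
\[
A^g=B+\int_s^\cdot\bigl[F(u,V^g)+(\Theta^g|V-V^g)\bigr]\,dt .
\]
Therefore, almost surely, $B+\int_s^\cdot\gamma^g\,dt$ is nondecreasing for every $g\in\cG$.

Fix a path with this property, and let $\dot B$ be the a.e.\ derivative of $B$. With $\gamma:=\inf_g\gamma^g$, we have $-\dot B\le\gamma\le\gamma^0$ for a.e.\ $t$, so $\gamma$ is integrable. The increments of the nondecreasing function $B+\int_s^\cdot\gamma^0\,dt$ dominate the integrals of its derivative. Thus, for $t<t'$,
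\[
B_{t'}-B_t\ge\int_t^{t'}\dot B\,dr\ge-\int_t^{t'}\gamma\,dr .
\]
So $A:=B+\int_s^\cdot\gamma\,dt$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Char}]
Viscosity $L$-subsolutions and averaged viscosity $L$-subsolutions are weak $L$-subsolutions. By Lemma~\ref{L:dense}\,(i) and the continuity of $f$, the infimum in \eqref{E:env} can be restricted to $V'=V^g$, $g\in\cG$. So Proposition~\ref{P:dec} gives (b) in both cases. Conversely, (b) implies (a) by \eqref{E:env} and Proposition~\ref{P:ver}.
\end{proof}

\section{Comparison}
\begin{lemma}\label{L:max}
Let $\psi$ be as in Assumption~\ref{A:Osg}. Let $D$ be a bounded process with a decomposition $(\gamma,V,N,A)$ at $(s,\om)$. Suppose that $D_T\le0$ and that $\gamma\le\psi(D)+G(V)$ a.e.\ on $\{D>0\}$. Then $D\le0$ on $[s,T]$, $\Prob_{s,\om}$-a.s.
\end{lemma}

\begin{proof}
Put $\hat D_t:=D_{t+}$ for $t<T$ and $\hat D_T:=D_T$. This amounts to replacing $A$ by its right limit. So $\hat D$ is c\`adl\`ag, $\hat D\ge D$, and $\hat D=D$ a.e.

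Fix $t\in[s,T]$. Put $\theta:=\inf\{r\ge t:\hat D_r\le0\}$, so that $\theta\le T$ and $\hat D_\theta\le0$. Let $\Theta$ be optimal for $V$. By \eqref{E:Girs}, the bounded process $\hat D_{\cdot\wedge\theta}+\int_t^{\cdot\wedge\theta}\psi(\hat D^+)\,dr$ is, on $[t,T]$, the sum of a $\Prob^\Theta_{s,\om}$-local martingale and a nondecreasing process. It is therefore a submartingale, and
\[
\hat D_t\le\E^\Theta_{s,\om}\Bigl[\int_t^T\psi(\hat D^+_r)\,dr\Bigm|\cF_t\Bigr].
\]
Hence $m(t):=\sup_{r\ge t}\norm{\hat D^+_r}_{L^\infty(\Prob_{s,\om})}$ satisfies $m(t)\le\int_t^T\psi(m(r))\,dr$. Osgood's lemma gives $m=0$, and right-continuity of $\hat D$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Comp}]
We may use the same $L$ for $u^1$ and $u^2$. Fix $(s,\om)\in\Lambda$. By Proposition~\ref{P:dec}, $u^1$ and $-u^2$ have decompositions $(\gamma^i,V^i,N^i,A^i)$, $i=1,2$. Since $\cG=-\cG$, we have a.e., for all $g\in\cG$,
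\begin{equation}\label{E:two}
\gamma^1\le F(u^1,V^g)+G(V^1-V^g),\qquad\gamma^2\le-F(u^2,V^g)+G(V^2+V^g).
\end{equation}
The sum of the two decompositions is a decomposition of $D:=u^1-u^2$. On $\{D>0\}$, Assumption~\ref{A:Osg} gives
\[
\gamma^1+\gamma^2\le\psi(D)+G(V^1-V^g)+G(V^2+V^g).
\]
At each point, let $V^g\to V^1$, which is possible by Lemma~\ref{L:dense}\,(i). Then $\gamma^1+\gamma^2\le\psi(D)+G(V^1+V^2)$ a.e.\ on $\{D>0\}$. By Lemma~\ref{L:max}, $D_s\le0$, $\Prob_{s,\om}$-a.s. Since $D$ is non-anticipating, $D(s,\om)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WP}]
Theorems~\ref{T:Ex} and~\ref{T:Comp} show that (b) implies (a) and uniqueness.

Assume (a). Fix $(s,\om)\in\Lambda$ and $g\in\cG$. For $y\in\R$, solve pathwise the forward equation
\[
Y^y_t=y-\int_s^tF(Y^y,V^g)\,dr+M^g_t-M^g_s,\qquad t\in[s,T].
\]
The solution is bounded and has the decomposition $(F(Y^y,V^g),V^g,0,0)$. Let $u$ be an averaged viscosity $L$-solution with $u_T=Y^y_T$. Then \eqref{E:two} holds with $u^1=u^2=u$. Hence Lemma~\ref{L:max}, with $\psi(r)=L_0r$, applies to $u-Y^y$ and to $Y^y-u$. So $u=Y^y$ on $[s,T]$, $\Prob_{s,\om}$-a.s.

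Comparing the two decompositions of this process, we find that $\norm{V^1-V^g}=0$ a.e.\ and $A^1=\int_s^\cdot[\gamma^1-F(Y^y,V^g)]\,dt$. As $A^1$ is nondecreasing, we have a.e.
\begin{equation}\label{E:nec}
F(Y^y,V^g)\le\gamma^1\le F(Y^y,V')+G(V^g-V')
\end{equation}
for all $V'=V^{g'}$, $g'\in\cG$, and then for all $V'$ by continuity.

We can take one null set for all $y\in\Q$ and $g\in\cG$. Each map $y\mapsto Y^y_t(\tiom)$ is a homeomorphism of $\R$, because $F$ is Lipschitz in $y$. Together with Lemma~\ref{L:dense}\,(i), this shows that the pairs $(Y^y,V^g)$, $y\in\Q$, $g\in\cG$, are dense in $\R\times\R^d\times L^2(K)$ at each point. Thus \eqref{E:nec} implies \eqref{E:SF} a.e., which is (b).

If $L$ depends on $\xi$, then \eqref{E:nec} holds with $L$ depending on $(y,g)$. Take $V'=V^g+(0,\lambda\eta)$ with $\lambda\ge0$. Then $G(V^g-V')=0$ for every $L$. By density, $F(y,V)\le F(y,V+(0,\lambda\eta))$ for all $y$ and $V$. This is the asserted monotonicity.
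\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Point}]
Combine Propositions~\ref{P:rc} and~\ref{P:cont} with Theorem~\ref{T:Comp}.
\end{proof}

\appendix
\section{Martingale problems and conditioning}
The first lemma is standard.

\begin{lemma}\label{L:MP}
Suppose that, for each $(s,\om)$, exactly one measure $\Prob_{s,\om}$ satisfies Assumption~\ref{A:P}\,\textup{(ii)}. Then \textup{(i)} and \textup{(iii)} hold as well.
\end{lemma}

\begin{proof}
By Theorem~II.2.42 in \cite{JS} and approximation, a measure $\Prob$ satisfies (ii) at $(s,\om)$ if and only if $\Prob(X_{\cdot\wedge s}=\om_{\cdot\wedge s})=1$ and
\[
\E[\one_E(M^g_{r'\vee s}-M^g_{r\vee s})]=0\quad\text{for all $g\in\cG$, dyadic $r<r'$, and $E\in\mathcal C_r$.}
\]
These are countably many Borel conditions on $(s,\om_{\cdot\wedge s},\Prob)$. A map between Polish spaces whose graph is Borel is itself Borel, so (i) holds. By optional sampling, the conditional distributions of $\Prob_{s,\om}$ given $\cF^0_{\tau+}$ satisfy these conditions at $(\tau(\tiom),\tiom)$ for a.e.\ $\tiom$. Uniqueness gives (iii).
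\end{proof}

The next lemma shows that every stopping time is a hitting time in the sense of Definition~2.8 of \cite{K}.

\begin{lemma}\label{L:hit}
Let $(s,\om)\in\bar\Lambda$ and $\theta\in\cT_s$. There is a right-continuous non-anticipating process $Y$, adapted to every $\F^{s',\om'}$, such that $\theta=\inf\{t\ge s:Y_t=1\}$, $\Prob_{s,\om}$-a.s.
\end{lemma}

\begin{proof}
Put $O:=\{(t,\tiom):t\ge s,\ \Prob_{t,\tiom}(\theta=t)=1\}$. Its indicator is a Borel functional. For $\tau\in\cT_s$, both $\tau$ and $\one_{\{\theta=\tau\}}$ are $\cF^0_{\tau+}$-measurable. So $(\one_O)_\tau=\one_{\{\theta=\tau\}}$, $\Prob_{s,\om}$-a.s. By the optional section theorem, $O=\llbracket\theta\rrbracket$ up to a $\Prob_{s,\om}$-evanescent set.

Let $Y_t(\tiom):=1$ if $\{r\le t:(r,\tiom)\in O\}$ has a smallest element, and $Y_t(\tiom):=0$ otherwise. Then $Y$ is non-anticipating and right-continuous. If $\theta'$ is the d\'ebut of $O$, then $Y_t=\one_{\{\theta'\le t\}}(\one_O)_{\theta'}$. So $Y$ is adapted by the d\'ebut theorem, and its hitting time of $1$ is a.s.\ equal to $\theta$.
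\end{proof}

An integrand is \emph{elementary} if it is a finite sum of terms $\one_E\one_{(r,r']}V^g$ with $g\in\cG$, dyadic $r<r'$, and $E\in\mathcal C_r$. There are countably many of them.

\begin{lemma}\label{L:transfer}
Let $\tau\in\cT_s$, let $V\in\bL^2(s,\om)$ be $\F^0_+$-predictable, and let $I$ be an $\F^0_+$-optional version of $(\one_{\rrbracket\tau,T\rrbracket}V)\sint M$ under $\Prob_{s,\om}$. Then, for $\Prob_{s,\om}$-a.e.\ $\tiom$, we have $V\in\bL^2(\tau(\tiom),\tiom)$ and $I=V\sint M$ on $[\tau(\tiom),T]$ under $\Prob_{\tau,\tiom}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:dense}\,(ii), there are elementary $V^n$ such that $\zeta:=\sum_n\int_s^T\norm{V^n-V}^2dt$ is $\Prob_{s,\om}$-integrable. Define $I^n_t$ pathwise as the sum of the corresponding terms $\one_E(M^g_{(t\wedge r')\vee\tau}-M^g_{(t\wedge r)\vee\tau})$. By \eqref{E:Mg} and Doob's inequality, $I^n\to I$ uniformly outside a $\Prob_{s,\om}$-null set.

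For a.e.\ $\tiom$, this set is $\Prob_{\tau,\tiom}$-null, $\zeta$ is $\Prob_{\tau,\tiom}$-integrable, and $\tau$ is $\Prob_{\tau,\tiom}$-a.s.\ equal to $\tau(\tiom)$. Under such a measure, $I^n=V^n\sint M$ converges to $V\sint M$.
\end{proof}

\section{Auxiliary results}
\begin{lemma}\label{L:dense}
\textup{(i)} For every $(t,\om)$, the set $\{V^g_t(\om):g\in\cG\}$ is dense in $\R^d\times L^2(K_t(\om))$.

\textup{(ii)} The elementary integrands are dense in every $\bL^2(s,\om)$.
\end{lemma}

\begin{proof}
(i) The map $g\mapsto V^g_t(\om)$ is continuous for the $C^1_b$-norm, so we may use any $g\in C_c^\infty(\R^d)$. The space $C_c^\infty(\R^d\setminus\{0\})$ is dense in $L^2(K_t(\om))$. Let $U$ belong to it, let $Z\in\R^d$, and let $\vartheta\in C_c^\infty(\R^d)$ equal $1$ near $0$. Define $g$ by
\[
g(\om_t+x):=U(x)+(Z\cdot x)\,\vartheta(x/\eps).
\]
Then $V^g_t(\om)=(Z,\,U+(Z\cdot x)\vartheta(x/\eps))$, which tends to $(Z,U)$ as $\eps\downarrow0$.

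(ii) Let $V$ be orthogonal to all elementary integrands. The sets $(r,r']\times E$ generate the predictable $\sigma$-field of $\F^0_+$ on $(0,T]\times\Omega$. So $(V|V^g)=0$ a.e.\ for all $g\in\cG$. By (i), $\norm V=0$ a.e.
\end{proof}

\begin{lemma}\label{L:controls}
\textup{(i)} For every control $\Theta$, the process $\Gamma^\Theta$ is a strictly positive martingale with $\E_{s,\om}|\Gamma^\Theta_T|^2\le\exp(C_L^2T)$.

\textup{(ii)} There are $\F^0_+$-predictable controls $\Theta^j$, $j\in\N$, such that, for every $(s,\om)$, the variables $\Gamma^{\Theta^j}_T$ are $L^2(\Prob_{s,\om})$-dense in the set $\mathcal D$ of all $\Gamma^\Theta_T$.

\textup{(iii)} The set $\mathcal D$ is weakly compact in $L^2(\Prob_{s,\om})$.
\end{lemma}

\begin{proof}
(i) The jumps of $\Theta\sint M$ are nonnegative, and $d\langle\Gamma^\Theta\rangle\le C_L^2|\Gamma^\Theta_-|^2dt$. Use localization and Gronwall's inequality.

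(ii) For each elementary $(Z,U)$, retract $Z$ radially onto $\{|\cdot|_c\le L\}$ and replace $U$ by $U^+\wedge L\eta$. This defines the controls $\Theta^j$. The operation is $1$-Lipschitz for $\norm\cdot$ and fixes controls. By Lemma~\ref{L:dense}\,(ii), every control $\Theta$ is an $\bL^2(s,\om)$-limit of controls $\Theta^{j_n}$. Gronwall's inequality and dominated convergence give
\[
\E_{s,\om}|\Gamma^{\Theta^{j_n}}_T-\Gamma^\Theta_T|^2\le C\,\E_{s,\om}\int_s^T|\Gamma^\Theta|^2\norm{\Theta^{j_n}-\Theta}^2dt\to0 .
\]

(iii) The processes $\Gamma^\Theta$ are exactly the nonnegative processes $\Gamma=1+(Z,U)\sint M$ with $(Z,U)\in\bL^2(s,\om)$, $|Z|_c\le L\Gamma_-$, and $0\le U\le L\eta\Gamma_-$ a.e. Indeed, given such a $\Gamma$, take $\Theta=\one_{\{\Gamma_->0\}}(Z,U)/\Gamma_-$. These constraints are convex. They are preserved under $L^2$-convergence of $\Gamma_T$, by the It\^o isometry and Doob's inequality. So $\mathcal D$ is convex, closed, and bounded.
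\end{proof}

\begin{lemma}\label{L:code}
There are $\rho^\kappa\in\cT_0$, $\kappa\in\N^\N$, jointly measurable in $(\kappa,\tiom)$, with the following properties. For each probability measure on $\cF^0_T$, every $\rho\in\cT_0$ is a.s.\ equal to some $\rho^\kappa$. If $\tau\in\cT_0$ and $\hat\kappa:\Omega\to\N^\N$ is $\cF^0_{\tau+}$-measurable, then $\rho^{\hat\kappa}\vee\tau\in\cT_0$.
\end{lemma}

\begin{proof}
Let $(\rho_i)_{i\in\N}$ enumerate the stopping times $\min\{r:\tiom\in E_r\}\wedge T$, where $r$ runs through a finite set of dyadic times and $E_r\in\mathcal C_r$. Put $\rho^\kappa:=\limsup_n\rho_{\kappa_n}$.

Given $\rho$ and $n$, let $r$ run through the multiples of $T2^{-n}$, and choose $E_r$ close in probability to $\{\rho<r\}\in\cF^0_r$. This gives an index $\kappa_n$ such that $|\rho_{\kappa_n}-\rho|\le T2^{-n}$ with probability at least $1-2^{-n}$. By the Borel--Cantelli lemma, $\rho^\kappa=\rho$ a.s.

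For the last claim, note that $\{\rho_{\hat\kappa_n}\vee\tau\le t\}=\bigcup_i\{\hat\kappa_n=i,\ \tau\le t,\ \rho_i\le t\}\in\cF^0_{t+}$. An upper limit of $\F^0_+$-stopping times is again one.
\end{proof}

\begin{lemma}\label{L:VC}
Let $a$ be $\F^0_+$-optional with $|a|\le C$, let $\Prob$ be a probability measure on $\cF^0_T$, and let $\eps>0$. There are c\`adl\`ag $\F^0_+$-adapted processes $k^n$ that decrease to a process $k$ with $-C-2\le k<a$ everywhere and $\E\int_0^T(a-k)\,dt\le\eps$.
\end{lemma}

\begin{proof}
Let $\eps':=1\wedge(\eps/3T)$. Choose finitely many numbers $\lambda_i>0$ and optional sets $O_i$ such that $a':=C-\sum_i\lambda_i\one_{O_i}$ satisfies $a-2\eps'\le a'\le a-\eps'$.

The sets whose indicators are c\`adl\`ag and adapted form an algebra that generates the optional $\sigma$-field (Remark~I.1.26 in \cite{JS}). By Carath\'eodory's construction, each $O_i$ is contained in the union of an increasing sequence $(O_i^n)_n$ from this algebra such that $\bigcup_nO_i^n\setminus O_i$ has arbitrarily small $dt\otimes\Prob$-measure. Put
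\[
k^n:=\Bigl(C-\sum_i\lambda_i\one_{O^n_i}\Bigr)\vee(-C-2).
\]
Then $k\le a'<a$ everywhere, and we can arrange that $\E\int_0^T(a'-k)\,dt\le\eps'T$.
\end{proof}

\end{document}
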